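\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{TheoremSN}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cl}{Cl}

\title{Unit group codes from Minkowski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

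\begin{abstract}
  Maire and Page showed that the units of reduced norm one in division
  algebras of any degree~$d\ge2$ give asymptotically good codes for the
  sum-rank distance. Their proof rests on the volume formulas of Prasad and
  Macdonald and on integration in Cartan coordinates. We give a short proof in
  which these tools are replaced by Minkowski's convex body theorem and a count
  of sublattices. It also lowers the size of the underlying finite field from
  about~$d^{600}$ to~$O(\sqrt d)$.
\end{abstract}

\maketitle

\section{Introduction}

Lenstra~\cite{Lenstra} and Guruswami~\cite{Guruswami} built codes by reducing
small algebraic integers modulo prime ideals. Maire and Oggier~\cite{MO}
replaced the ring of integers by an arbitrary arithmetic group, and left open
whether the units of quaternion orders lead to asymptotically good codes.
Maire and Page~\cite{MP} answered this question, for division algebras of
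every degree. We give a simpler proof of their main theorem, in the following
stronger form.

\begin{TheoremSN}
  Fix~$c\ge\frac12$. For every~$d\ge2$ there is a prime~$p$ with
  \[
    \log p=c\log d+O(1)
  \]
  and a family of codes over the alphabet~$\mat_d(\F_p)$ that is asymptotically
  good for the sum-rank distance, each member of which comes from the units of
  reduced norm~$1$ of a maximal order in a central division algebra of
  degree~$d$ over a number field.
\end{TheoremSN}

In~\cite{MP} this is obtained with~$c=600$ and an error term~$O(\log\log d)$,
and the authors ask for families with a smaller alphabet. The
value~$c=\frac12$ is the one they reach with the additive group of the order.
Theorem~\ref{thm:main} below also gives a trade-off between rate and distance.

\smallskip

The difficulty is to show that a translate of a ball contains many units, with
a bound that is uniform in~$d$ and in the number field. The proof
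in~\cite{MP}, the only one known to us, computes the covolume of the unit group
by Prasad's formula. It estimates the Haar measure of the ball through the
Cartan decomposition, and matches the normalisations by means of Macdonald's
formula.

We use only the Lebesgue measure on a space of real matrices, and the only sets
whose volume we compute are boxes. By Minkowski's theorem, every point of
determinant close to~$1$ is moved by a unit into a set~$Kx^{-1}$, where~$K$ is
a cube and~$x$ is an element of the order with small reduced norm~$a$. Up to
units there are at most~$|N_{F/\Q}(a)|^d$ such~$x$ for a given~$a$, where~$F$
is the centre, and~$Kx^{-1}$ is smaller than~$K$ by exactly this factor. So
each~$a$ costs at most the volume of~$K$, and it only remains to count
algebraic integers in a cube. Beyond the basic structure of division algebras
and their maximal orders, the one substantial result we quote is the
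Golod--Shafarevich criterion, on which~\cite{MP} also relies.

\smallskip

Several ingredients are borrowed. This use of Minkowski's theorem is the
classical proof of Hey's theorem that the unit group is cocompact
(see~\cite{Kleinert}). It was made explicit by
Lenstra~\cite[\S6]{LenstraAlg} for number fields, and by Chinburg and
Stover~\cite[\S4]{CS} for division algebras in order to find small generators
of $S$-unit groups. Measuring a subset of~$\SL_d(\R)$ through the cone over it
goes back to Minkowski and Siegel~\cite{Siegel}, and averaging over translates
of the ball is Lenstra's idea~\cite{Lenstra,MO}. The choice of the algebra and
the argument for the minimum distance follow~\cite{MP}. What we add is the
uniform bound drawn from the cancellation above, and a ball that is both easier
to measure and more efficient. As in~\cite{MP}, the translate of the ball is
not explicit. We do not recover the exact volume formulas of that paper.

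\smallskip

Sections~\ref{sec:construction} and~\ref{sec:algebras} define the codes and
list the standard facts we use. Section~\ref{sec:volumes} contains the two
volume estimates, and Section~\ref{sec:codes} deduces the theorem.
Section~\ref{sec:complement}, which is not needed for the proof, shows that the
method also applies to the balls used in~\cite{MP}.

\section{The construction}\label{sec:construction}

The \emph{sum-rank distance}~\cite{sumrank} on~$\mat_d(\F_p)^n$
is~$d_R(x,y)=\sum_{i=1}^n\rk(x_i-y_i)$. With the conventions of~\cite{MP}, a
code~$\Co\subset\mat_d(\F_p)^n$ has \emph{length}~$N=dn$ and
\emph{rate}~$\log_p|\Co|/(d^2n)$. Its \emph{relative distance} is the least
distance between two distinct codewords, divided by~$N$. A family of codes is
\emph{asymptotically good} if the lengths tend to infinity while the rates and
the relative distances stay bounded away from~$0$.

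Let~$F$ be a totally real number field of degree~$n$, and let~$A$ be a central
division algebra of degree~$d\ge2$ over~$F$ that is split at every real place.
Let~$\order\subset A$ be a maximal order. We fix an identification
\[
  V=A\otimes_\Q\R=\prod_{\sigma\colon F\to\R}\mat_d(\R),
\]
so that~$\det x_\sigma=\sigma(\nrd x)$ for~$x\in A$, where~$\nrd$ is the
reduced norm. Then~$\order$ is a lattice in~$V$, and
\[
  \Gamma=\{x\in\order\mid\nrd x=1\}
\]
is a discrete subgroup of~$G=\SL_d(\R)^n$. Let~$p$ be a prime that splits
completely in~$F$ and above which~$A$ is unramified. Reduction modulo~$p$ is a
surjective ring homomorphism
\[
  \Theta\colon\order\to\order/p\order\cong\mat_d(\F_p)^n.
\]
Following~\cite{MO,MP}, the \emph{unit group code} attached to a compact
set~$\B\subset G$ is
\[
  \Co=\Theta(\Gamma\cap h\B),
\]
where~$h\in G$ is chosen to maximise~$|\Gamma\cap h\B|$. The maximum exists
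because this number never exceeds~$|\Gamma\cap\B^{-1}\B|$. Our balls will be
\[
  \B(R)=\{g\in G\mid\text{every column of every }g_\sigma
  \text{ has Euclidean length at most }R\}.
\]

\section{Division algebras: the facts we use}\label{sec:algebras}

We write~$\Z_F$ for the ring of integers of~$F$, $\Delta_F$ for its
discriminant and~$\rd_F=\Delta_F^{1/n}$ for its root discriminant. The
completions of~$\Z_F$, $\order$ and~$A$ at a prime ideal~$\p$ are
denoted by~$\Z_\p$, $\order_\p$ and~$A_\p$, and the norm of~$\p$ by~$\N(\p)$.

\subsection{The algebra}
Choose prime ideals~$\p_2\mid2$ and~$\p_3\mid3$ of~$\Z_F$. By class field
theory~\cite[\S32]{Reiner} there is a central division algebra of degree~$d$
over~$F$ with local invariant~$1/d$ at~$\p_2$, $-1/d$ at~$\p_3$, and~$0$ at
all other places. From now on~$A$ is this algebra. Its maximal order~$\order$
satisfies~$\nrd(\order)\subset\Z_F$, and an element of~$A$ lies in~$\order$ if
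it lies in every~$\order_\p$. Moreover~\cite[\S\S11, 12, 17, 25]{Reiner}:
\begin{enumerate}[(i)]
  \item if~$\p\notin\{\p_2,\p_3\}$, we may identify~$\order_\p$
    with~$\mat_d(\Z_\p)$ and~$\nrd$ with the determinant;
  \item if~$\p\in\{\p_2,\p_3\}$, then~$A_\p$ is a division algebra
    and~$\order_\p=\{x\in A_\p\mid\nrd x\in\Z_\p\}$;
  \item the discriminant of~$\order$ for the reduced trace
    form~$\tr_{F/\Q}\trd(xy)$ has absolute
    value~$\Delta_A=\Delta_F^{d^2}\,\N(\p_2\p_3)^{d(d-1)}$.
\end{enumerate}

\subsection{The measure}
Put~$m=d^2n$. The matrix entries identify~$V$ with~$\R^m$; let~$\mu$ be the
Lebesgue measure. Multiplication by~$x\in V$, on either side, scales~$\mu$ by
\[
  \N(x)=\prod_\sigma|\det x_\sigma|^d.
\]
In particular~$G$ preserves~$\mu$. A nonzero~$x\in\order$ is invertible in~$A$,
and we have
\[
  [\order:x\order]=\N(x)=|N_{F/\Q}(\nrd x)|^d.
\]
The form in~(iii) is~$\sum_\sigma\tr(x_\sigma y_\sigma)$, whose Gram matrix in
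the standard basis of~$V$ is a permutation matrix.
Since~$\N(\p_2\p_3)\le6^n$, it follows that
\begin{equation}\label{eq:covol}
  \mu(V/\order)=\Delta_A^{1/2}\le(6\rd_F)^{m/2}.
\end{equation}

\section{Volumes}\label{sec:volumes}

Since~$G$ has measure zero in~$V$, we thicken it. Let
\[
  W=\{w\in V\mid1\le\det w_\sigma\le2\text{ for all }\sigma\},
\]
and define~$\pi\colon W\to G$
by~$\pi(w)_\sigma=(\det w_\sigma)^{-1/d}w_\sigma$. For~$g\in G$ we have~$Wg=W$
and~$\pi(wg)=\pi(w)g$. We shall cover~$W$ by the $\Gamma$-translates of a small
set, and then show that~$\pi^{-1}(\B(R))$ is large.

\subsection{A small covering set}

\begin{lem}\label{lem:cosets}
  Let~$a\in\Z_F$ be nonzero. The elements of~$\order$ of reduced norm~$a$ form
  at most~$|N_{F/\Q}(a)|^d$ cosets~$\Gamma x$.
\end{lem}
\begin{proof}
  Let~$x$ be such an element. For~$\p\notin\{\p_2,\p_3\}$, the rows of~$x$ span
  a submodule~$L_\p(x)$ of~$\Z_\p^d$ of colength~$v_\p(a)$. Any such submodule
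  is reached from~$\Z_\p^d$ by passing~$v_\p(a)$ times to a maximal submodule.
  At each step the module is free of rank~$d$, and its maximal submodules are
  kernels of linear maps to~$\Z_F/\p$, so there are at most~$\N(\p)^d$ choices.
  Hence the family~$(L_\p(x))_\p$ takes at
  most~$\prod_\p\N(\p)^{dv_\p(a)}\le|N_{F/\Q}(a)|^d$ values.

  If~$x$ and~$y$ give the same family, then~$yx^{-1}\in\order_\p$
  for~$\p\notin\{\p_2,\p_3\}$. As~$\nrd(yx^{-1})=1$, this also holds at~$\p_2$
  and~$\p_3$ by~(ii). Therefore~$yx^{-1}\in\Gamma$.
\end{proof}

\begin{propo}\label{prop:cover}
  There is a compact set~$E\subset V$ with~$W\subset E\Gamma$
  and~$\mu(E)\le(48\rd_F)^m$.
\end{propo}
\begin{proof}
  Put~$T=2\sqrt{6\rd_F}$, $K=[-T,T]^m$ and~$M=(T\sqrt d)^d$. Let~$X$ be the set
  of nonzero~$a\in\Z_F$ with~$|\sigma(a)|\le M$ for all~$\sigma$. Let~$Y$ be a
  set of representatives of the cosets~$\Gamma x$ with~$x\in\order$
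  and~$\nrd x\in X$, and put
  \[
    E=\bigcup_{y\in Y}Ky^{-1}.
  \]

  Let~$w\in W$. We have~$\N(w)\le2^m$, so by~\eqref{eq:covol} the
  lattice~$w\order$ has covolume at most~$T^m=2^{-m}\mu(K)$. Minkowski's
  theorem gives a nonzero~$x\in\order$ with~$wx\in K$. By Hadamard's inequality,
  \[
    |\sigma(\nrd x)|\le|\det(w_\sigma x_\sigma)|\le M
    \quad\text{for all }\sigma,
  \]
  and~$\nrd x\ne0$ because~$A$ is a division algebra. So~$y=\gamma x$ lies
  in~$Y$ for some~$\gamma\in\Gamma$,
  and~$w\in Kx^{-1}=Ky^{-1}\gamma\subset E\Gamma$.

  By Lemma~\ref{lem:cosets}, each~$a\in X$ contributes to~$E$ at
  most~$|N_{F/\Q}(a)|^d$ sets~$Ky^{-1}$, each of
  measure~$\mu(K)/|N_{F/\Q}(a)|^d$. Thus~$\mu(E)\le|X|\,\mu(K)$. Two distinct
  elements of~$\Z_F$ differ by at least~$1$ in some embedding, so the open unit
  cubes of~$\R^n$ centred at the points of~$X$ are disjoint,
  and~$|X|\le(2M+1)^n$. Finally~$2\sqrt d\le4^{d-1}\le T^{d-1}$,
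  so~$2M+1\le(2T\sqrt d)^d\le T^{d^2}$. We
  get~$\mu(E)\le T^m(2T)^m=(48\rd_F)^m$.
\end{proof}

\subsection{Volume of a thickened ball}

\begin{lem}\label{lem:ball}
  For~$R\ge2\sqrt d$ we have
  $\displaystyle\mu\bigl(\pi^{-1}(\B(R))\bigr)\ge
  \Bigl(\frac{R^{1-1/d}}{2\sqrt d}\Bigr)^m$.
\end{lem}
\begin{proof}
  Let~$\Omega\subset\mat_d(\R)$ be the set of matrices with determinant
  in~$[1,2]$ whose columns~$v_1,\dots,v_d$ have length at most~$R$, and in which
  each~$v_j$ with~$j<d$ is at distance at least~$1$ from the span of the
  preceding columns. As~$\pi$ does not lengthen columns, we
  have~$\Omega^n\subset\pi^{-1}(\B(R))$.

  Put~$L=R/(2\sqrt d)\ge1$, and choose the columns one at a time.
  Given~$v_1,\dots,v_{j-1}$, use orthonormal coordinates on~$\R^d$ whose last
  axis is orthogonal to them. If~$j<d$, every~$v_j\in[L,2L]^d$ is allowed.
  If~$j=d$, orient the last axis so that the determinant is~$s$ times the last
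  coordinate of~$v_d$, where~$s$ is the $(d-1)$-dimensional volume spanned
  by~$v_1,\dots,v_{d-1}$. Then~$1\le s\le R^{d-1}$, and
  every~$v_d\in[L,2L]^{d-1}\times[1/s,2/s]$ is allowed. By Fubini's theorem,
  the volume of~$\Omega$ is at least~$L^{d^2-1}R^{1-d}\ge L^{d^2}R^{-d}$.
\end{proof}

\section{Unit group codes}\label{sec:codes}

In the next two subsections, $p\ge5$ is a prime that splits completely in~$F$.
The algebra~$A$ is unramified above~$p$, so the construction of
Section~\ref{sec:construction} applies.

\subsection{Minimum distance}

\begin{propo}\label{prop:distance}
  Let~$h\in G$, and let~$x\ne y$ be elements of~$\Gamma\cap h\B(R)$. Then
  \[
    d_R(\Theta(x),\Theta(y))\ge N\bigl(1-\log_p(2R)\bigr).
  \]
  In particular, $\Theta$ is injective on~$\Gamma\cap h\B(R)$ if~$2R<p$.
\end{propo}
\begin{proof}
  Let~$z=x-y$ and~$r=d_R(\Theta(x),\Theta(y))$. A matrix of rank~$k$ generates
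  a right ideal of~$\mat_d(\F_p)$ of dimension~$dk$, so~$\Theta(z\order)$ has
  index~$p^{d(N-r)}$ in~$\mat_d(\F_p)^n$. On the other hand, the columns
  of~$h^{-1}z$ have length at most~$2R$. Hadamard's inequality gives
  \[
    p^{d(N-r)}\le[\order:z\order]=\N(h^{-1}z)\le(2R)^{dN}.\qedhere
  \]
\end{proof}

\subsection{Size of the code}

\begin{propo}\label{prop:size}
  Let~$\B\subset G$ be compact, and let~$h\in G$
  maximise~$|\Gamma\cap h\B|$. Then
  \[
    |\Gamma\cap h\B|\ge\frac{\mu(\pi^{-1}(\B))}{(48\rd_F)^m}.
  \]
\end{propo}
\begin{proof}
  Let~$P=\pi^{-1}(\B)$ and~$w\in V$. If~$\gamma\in\Gamma$ and~$w\gamma\in P$,
  then~$w\in W$ and~$\gamma\in\pi(w)^{-1}\B$. So there are at
  most~$|\Gamma\cap h\B|$ such~$\gamma$. With~$E$ as in
  Proposition~\ref{prop:cover}, we obtain
  \[
    \mu(P)\le\sum_{\gamma\in\Gamma}\mu(P\cap E\gamma)
    =\int_E|\{\gamma\in\Gamma\mid w\gamma\in P\}|\,d\mu(w)
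    \le\mu(E)\,|\Gamma\cap h\B|.\qedhere
  \]
\end{proof}

\subsection{Asymptotic analysis}

As in~\cite{Lenstra,Guruswami,MO,MP}, the fields come from class field towers.
We use the Golod--Shafarevich criterion in the following standard form
(see~\cite{Maire,Guruswami}). Let~$k$ be a number field, let~$S$ be a finite
set of places of~$k$ containing the infinite ones, and let~$\Cl_S$ be the
quotient of the class group by the classes of the prime ideals in~$S$.
\emph{If the $2$-rank of~$\Cl_S$ is at least~$2+2\sqrt{|S|+1}$, then~$k$ has an
infinite unramified extension in which every place of~$S$ splits completely.}

\begin{lem}\label{lem:tower}
  Let~$C=101^6$. For every odd prime~$p$ there are totally real fields~$F$ of
  arbitrarily large degree, with~$\rd_F\le C$, in which~$p$ splits completely.
\end{lem}
\begin{proof}
  Start with the twelve primes~$\ell\le101$ with~$\ell\equiv1\bmod4$, and
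  discard~$p$ if it is among them. If the product of the rest is not a square
  modulo~$p$, discard one factor that is not a square modulo~$p$. The
  product~$D$ of the remaining primes has at least ten prime factors, and~$p$
  splits in~$k=\Q(\sqrt D)$. By genus theory, the class group of~$k$ has
  $2$-rank at least~$9$. Let~$S$ consist of the two real places and the two
  primes above~$p$. Then~$\Cl_S$ has $2$-rank at least~$7>2+2\sqrt5$, so the
  criterion applies. Every finite subextension~$F/k$ of the resulting extension
  is totally real, is completely split at~$p$, and
  has~$\rd_F=\rd_k=\sqrt D\le C$.
\end{proof}

\begin{thm}\label{thm:main}
  Let~$\kappa=192C$. Let~$d\ge2$, let~$0<\delta<1$, and let~$p$ be a prime such
  that
  \[
    \tau=\Bigl(1-\frac1d\Bigr)(1-\delta)-\log_p\bigl(\kappa\sqrt d\bigr)>0.
  \]
  Then there are arbitrarily long unit group codes over~$\mat_d(\F_p)$ with
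  relative distance at least~$\delta$ and rate at least~$\tau$.
\end{thm}
\begin{proof}
  Put~$R=p^{1-\delta}/2$. Since~$\tau>0$ we have~$p^{1-\delta}>\kappa\sqrt d$,
  so~$p\ge5$ and~$R\ge2\sqrt d$. Take~$F$ as in Lemma~\ref{lem:tower}, and
  let~$\Co$ be the code attached to~$\B(R)$. By
  Proposition~\ref{prop:distance}, its relative distance is at least~$\delta$,
  and~$|\Co|=|\Gamma\cap h\B(R)|$. Proposition~\ref{prop:size} and
  Lemma~\ref{lem:ball} now give
  \[
    |\Co|^{1/m}\ge\frac{R^{1-1/d}}{96C\sqrt d}
    \ge\frac{p^{(1-1/d)(1-\delta)}}{\kappa\sqrt d}=p^\tau.\qedhere
  \]
\end{proof}

The theorem of the introduction is contained in the next statement. For
comparison, the proof in~\cite{MP} gives relative distance at least~$1/d$
and~$\frac1N\log|\Co|\ge1$.

\begin{cor}\label{cor:main}
  Fix~$c\ge\frac12$. For every~$d\ge2$ there is a prime~$p$
  with~$\log p=c\log d+O(1)$ for which there are arbitrarily long unit group
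  codes~$\Co$ over~$\mat_d(\F_p)$ with relative distance at least~$1/d$
  and~$\frac1N\log|\Co|\ge d$. The implied constant depends only on~$c$.
\end{cor}
\begin{proof}
  Define~$Q$ by~$(1-1/d)^2\log Q=1+\log\kappa+c\log d$. By Bertrand's postulate
  there is a prime~$p\in[Q,2Q]$, and~$\log p=c\log d+O(1)$
  because~$(1-1/d)^{-2}=1+O(1/d)$. Apply Theorem~\ref{thm:main}
  with~$\delta=1/d$. We have~$\tau\log p\ge1$,
  so~$\frac1N\log|\Co|\ge d\tau\log p\ge d$.
\end{proof}

\section{Complement: the balls of Maire and Page}\label{sec:complement}

Let~$\|\cdot\|$ be the Euclidean operator norm. The ball of radius~$\log R$
used in~\cite{MP} is
\[
  \B'(R)=\{g\in G\mid\|g_\sigma\|\le R\text{ and }\|g_\sigma^{-1}\|\le R
  \text{ for all }\sigma\}.
\]
It is contained in~$\B(R)$, so only Lemma~\ref{lem:ball} needs a substitute.

\begin{lem}\label{lem:ballMP}
  For~$L\ge1$ we have
  $\displaystyle\mu\bigl(\pi^{-1}(\B'(2dL))\bigr)\ge
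  \Bigl(\frac{L^{1/5}}{2d^2}\Bigr)^m$.
\end{lem}
\begin{proof}
  It suffices to treat one factor~$\mat_d(\R)$. Let~$U$ be the cube of
  matrices~$(3/2)^{1/d}(I+H)$, where the entries of~$H$ are at most~$1/(4d^2)$
  in absolute value. Its volume is at least~$(2d^2)^{-d^2}$.
  Since~$\|H\|\le1/(4d)\le1/8$, we have~$3/4\le\det(I+H)\le e^{1/4}<4/3$, and
  all~$w,w'\in U$ satisfy
  \[
    1\le\det w\le2,\qquad\|\pi(w)^{\pm1}\|\le2,\qquad\|w^{-1}w'-I\|<1.
  \]
  Consider the block
  matrices~$u=\bigl(\begin{smallmatrix}I&Z\\0&I\end{smallmatrix}\bigr)$,
  where~$Z$ has size~$\lfloor d/2\rfloor\times\lceil d/2\rceil$ and integer
  entries in~$[0,L]$. There are at
  least~$L^{\lfloor d^2/4\rfloor}\ge L^{d^2/5}$ of them. They
  satisfy~$\|u^{\pm1}\|\le1+dL/2\le dL$, so~$Uu\subset\pi^{-1}(\B'(2dL))$. The
  sets~$Uu$ have the same volume as~$U$, and they are pairwise disjoint:
  if~$wu=w'u'$, then~$uu'^{-1}-I=w^{-1}w'-I$ is an integer matrix of norm less
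  than~$1$, so~$u=u'$.
\end{proof}

Take~$L=(\kappa d^2)^5$ and~$R=2dL$. Let~$p$ be the least prime
with~$p^{1-1/d}\ge2R$, and let~$F$ be as in Lemma~\ref{lem:tower}. By
Propositions~\ref{prop:distance} and~\ref{prop:size} and
Lemma~\ref{lem:ballMP}, the code attached to~$\B'(R)$ has relative distance at
least~$1/d$ and at least~$2^m$ codewords. Hence these balls also give
asymptotically good codes, with~$\log p=11\log d+O(1)$.

\end{document}
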